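\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\diff}{\,\mathrm{d}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title[The Airy sheet as a limit of last passage values]{The Airy sheet as an almost sure limit of last passage values across the Airy line ensemble}
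\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the last passage value across the parabolic Airy line ensemble from $(-\sqrt{k/(2x)},k)$ to $(y,1)$, minus an explicit deterministic function $a(x,k)$, converges almost surely to the Airy sheet $\cS(x,y)$ as $k\to\infty$. This proves a conjecture of Dauvergne, Ortmann and Vir\'ag. The convergence is locally uniform in $x>0$ and $y\in\R$, with error $O(k^{-1/6}\log^{2/3}k)$.

Along the way, we determine the last passage value from $(0,k)$ to $(x,1)$ up to an error $O(k^{-1/6})$, the order predicted by the same authors. The proofs realise last passage values with Brownian boundary data inside the Gelfand-Tsetlin cone, where a change of boundary data has an explicit Radon-Nikodym derivative.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Given continuous functions $f_1,f_2,\ldots$, pictured from top to bottom, the last passage percolation (\textbf{LPP}) value
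\[
f[(s,k)\to(t,1)]
\]
is the largest total increment collected by a path that starts on line $k$ at time $s$, jumps only upwards, and ends on line $1$ at time $t$; see Definition \ref{def:lpp}. When the lines are independent Brownian motions, the joint fluctuations of these values in both endpoints are described by the \textbf{Airy sheet} $\cS$. The directed landscape, the central limit object of the KPZ universality class, is assembled from independent copies of $\cS$.

Dauvergne, Ortmann and Vir\'ag \cite{DOV} constructed $\cS$ on $[0,\infty)\times\R$ as a function of the \textbf{parabolic Airy line ensemble} $\cA=(\cA_1>\cA_2>\cdots)$. With $s_k(x)=\sqrt{k/(2x)}$, their description reads
\begin{equation}\label{eq:DOV}
\cS(x,y)-\cS(x,y')=\lim_{k\to\infty}\Big(\cA[(-s_k(x),k)\to(y,1)]-\cA[(-s_k(x),k)\to(y',1)]\Big),\qquad x>0.
\end{equation}
This gives only differences, and $\cS(x,y)$ itself is recovered by an ergodic average over $y'$. They conjectured that a direct description also holds \cite[Conjecture 14.2]{DOV}: for some deterministic function $a$ and every $x>0$, almost surely
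\[
\cA[(-s_k(x),k)\to(0,1)]-a(x,k)\longrightarrow\cS(x,0).
\]
The passage value here is of order $k$, and its environment is strongly dependent. The conjecture asks for it to within $o(1)$. Our main result proves the conjecture, simultaneously for all $x>0$, and identifies $a$.

\begin{theorem}[The Airy sheet as a limit]\label{thm:main}
Let $\varsigma=\frac15(3\pi/2)^{2/3}$ and
\[
a(x,k)=\frac{k}{2x}+\Big(\frac{3\pi k}{2}\Big)^{2/3}-\sqrt{2kx}+\varsigma\,(2x)^{3/2}k^{1/6}.
\]
For every compact $\mathcal K\subset(0,\infty)\times\R$ there is a constant $C$ such that almost surely, for all large $k$,
\[
\sup_{(x,y)\in\mathcal K}\big|\cA[(-s_k(x),k)\to(y,1)]-a(x,k)-\cS(x,y)\big|\le Ck^{-1/6}\log^{2/3}k .
\]
\end{theorem}

The construction in \cite{DOV} rests on the estimate $\cA[(0,k)\to(x,1)]=2\sqrt{2kx}+o(\sqrt k)$. In \cite[Section 14]{DOV} its improvement is singled out as the missing step towards the conjecture, and an error of order $k^{-1/6}$ is predicted. We prove this bound, with a deterministic correction of order $k^{1/6}$ in the centring.

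\begin{theorem}[Concentration of Airy LPP]\label{thm:conc}
For every $K\ge1$ there are $C,c>0$ such that for all $x\in[1/K,K]$, $k\ge1$ and $t>0$,
\[
\PP\Big(\big|\cA[(0,k)\to(x,1)]-2\sqrt{2kx}+\varsigma(2x)^{3/2}k^{1/6}\big|>tk^{-1/6}\Big)\le C\exp\big(-c\,(t^{3/2}\wedge k^{1/12})\big).
\]
The random variable inside the absolute value has $L^p$ norm $O_{p,K}(k^{-1/6})$ for every $p<\infty$.
\end{theorem}

Our starting point is the idea used by Tassopoulos and Sarkar \cite{TSa} for inhomogeneous Brownian LPP. Passage values with boundary data form a system of reflected processes, and such a system is part of an interlacing array in the Gelfand-Tsetlin cone. Densities there are explicit, so different boundary data can be compared through a Radon-Nikodym derivative at a single time.

We apply this idea with Dyson Brownian motion as the environment and a drifted Brownian motion as boundary data. The passage values are then sums of gaps between two consecutive rows of the array. Given the shorter row, the Vandermonde factor makes the gaps positively associated. As a result, the Radon-Nikodym derivative for a change of drift bounds their Laplace transform in terms of conditional means alone (Proposition \ref{prop:RN}). This inequality does the work that the Burke property does in independent environments, and the means can be computed from the local semicircle law.

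\subsection{Organisation of the paper}
Sections \ref{sec:notation} and \ref{sec:prelim} contain notation and background. Section \ref{sec:interlace} proves the interlacing description and the Laplace transform bound for finitely many lines. In Section \ref{sec:boundary} we pass to the Airy line ensemble and locate the exit points from the boundary. In Section \ref{sec:depth} we write the Airy sheet as an inhomogeneous LPP value and find its depth. Theorems \ref{thm:main} and \ref{thm:conc} are proved in Section \ref{sec:main}, and Section \ref{sec:future} records two consequences. The computation of the conditional means is deferred to the Appendix (Section \ref{sec:app}).

\subsection{Related work}
The estimate on Airy LPP in \cite[Section 6]{DOV} uses the bridge representation of \cite{DVa}. The neighbouring Conjecture 14.1 of \cite{DOV} was proved in \cite{DVb}. Other descriptions of $\cS$ in terms of the Airy line ensemble are due to Vir\'ag and Wu \cite{VW} and to Dauvergne and Syed \cite{DS}. Inhomogeneous Airy LPP of random depth appears in \cite{SV}. Tail bounds for that depth and for Airy passage values are obtained in \cite{TSb,TSc}, with input from \cite{Wu}. To our knowledge, none of these works locates the passage values above with an error tending to zero.

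The use of boundary data to find fluctuation exponents goes back to \cite{CG,BCS}, and the comparison of increments through exit points is as in \cite{CP}. Lemma \ref{lem:twoslope} is a one-sided analogue of an identity of Rains \cite{Rai}. Its proof by a change of measure, and the way it yields exit point bounds, follow Emrah, Janjigian and Sepp\"al\"ainen \cite{EJS}. These works concern independent environments. For interlacing diffusions see \cite{War}, and for statistics of two consecutive minors of a random matrix see \cite{ES}.

\section{Notation}\label{sec:notation}

Brownian motions have rate two and start from the origin. We write $a\wedge b$ and $a\vee b$ for the minimum and maximum, and $a_\pm=(\pm a)\vee0$. Throughout,
\[
\kappa_k=(3\pi k/2)^{1/3},\qquad s_k(x)=\sqrt{k/(2x)},\qquad h=k^{1/6}.
\]
The letters $C,c$ denote positive constants that may change between lines, and $f\asymp g$ means $cg\le f\le Cg$. In Sections \ref{sec:boundary}--\ref{sec:main} an arbitrary $K\ge1$ is fixed. Constants there may depend on $K$ but on nothing else, and in statements involving $h$ we assume that $k$ is large in terms of $K$.

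In those sections $r$ is a parameter with $1\le r\le k^{1/12}$. An event is \textbf{likely} if its probability is at least
\[
1-C\exp\big(-c\,(r^3\wedge k^{1/12})\big).
\]

\section{Preliminaries}\label{sec:prelim}

\subsection{Last passage percolation}

\begin{definition}[Last passage value]\label{def:lpp}
For continuous functions $f_j$, times $s\le t$ and indices $l\le k$, set
\[
f[(s,k)\to(t,l)]=\max_{s=t_k\le\cdots\le t_{l-1}=t}\ \sum_{j=l}^k\big(f_j(t_{j-1})-f_j(t_j)\big).
\]
The corresponding path is on line $j$ during $[t_j,t_{j-1}]$. A maximising path is called a geodesic.
\end{definition}

Rearranging the sum gives
\begin{equation}\label{eq:gaps}
f[(s,k)\to(t,1)]=f_1(t)-f_k(s)-\min_{s\le t_{k-1}\le\cdots\le t_1\le t}\ \sum_{j=1}^{k-1}(f_j-f_{j+1})(t_j).
\end{equation}
With $X_j(u)=f[(0,j)\to(u,1)]$, we also have the quadrangle inequality
\begin{equation}\label{eq:quad}
X_{j'}(u)-X_j(u)\le X_{j'}(u')-X_j(u'),\qquad j\le j',\quad 0\le u\le u'.
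\end{equation}
Indeed, geodesics from $(0,j')$ to $(u,1)$ and from $(0,j)$ to $(u',1)$ must meet, and one can exchange their final portions.

\subsection{The Pitman transform and melons}
Here all functions vanish at time $0$. The \textbf{Pitman transform} sends $(f_1,f_2)$ to $(f_1+m,f_2-m)$, where $m(t)=\max_{s\le t}(f_2-f_1)(s)$. The \textbf{melon} $Wf$ of $f=(f_1,\ldots,f_n)$ is obtained by applying Pitman transforms to adjacent lines along a reduced word for the reverse permutation. It does not depend on the word \cite{BBO}, and $\sum_{j\le k}Wf_j(t)$ is the maximal total increment of $k$ disjoint paths from $(0,n)$ to $(t,1)$.

Fix $T>0$. Write $f^*_j(t)=f_{n+1-j}(T)-f_{n+1-j}(T-t)$ and $\overleftarrow f(u)=f(T-u)$. We use two deterministic identities, \cite[Proposition 4.1 and Lemma 5.3]{DOV}:
\begin{align}
Wf[(s,n)\to(t,1)]&=f[(s,n)\to(t,1)],&&0\le s\le t,\label{eq:isometry}\\
Wf[(x,n)\to(T,k)]&=Wf_k(T)+\overleftarrow{Wf^*}[(0,k)\to(x,1)],&&0\le x\le T.\label{eq:reverse}
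\end{align}
In \cite{DOV} the last term is written as minus a first passage value across $Wf^*$.

\subsection{The Airy line ensemble and the Airy sheet}
Let $B=(B_1,\ldots,B_n)$ be independent Brownian motions, so that $WB$ is a Dyson Brownian motion \cite{OY}. Put $\sigma=n^{1/3}$, $T=\sigma/2$ and
\[
\cA^n_j(t)=WB_j(T+t)-2\sigma^2-2\sigma t,\qquad
\cS^n(x,y)=B[(x,n)\to(T+y,1)]-2\sigma^2-2\sigma(y-x).
\]
We rely on the following known facts.
\begin{itemize}
\item[(A1)] The pair $(\cA^n,\cS^n)$ converges in law, locally uniformly, to $(\cA,\cS)$, where the sheets are restricted to $[0,\infty)\times\R$. The limit is the coupling in \eqref{eq:DOV}, and $\cS(0,\cdot)=\cA_1$ \cite[Section 8]{DOV}.
\item[(A2)] The ensemble $\cR_j(t)=\cA_j(t)+t^2$ is stationary and invariant in law under $t\mapsto-t$ \cite{PS,CH}. For fixed $y$, the process $x\mapsto\cS(x,y)+(x-y)^2$ has the law of $\cR_1$. The sheet is locally H\"older continuous of every order below $1/2$ \cite[Section 9 and Proposition 1.6]{DOV}.
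\item[(A3)] For fixed $x,y>0$, the index of the line occupied at time $T$ by the rightmost geodesic in $WB$ from $(x,n)$ to $(T+y,1)$ is tight in $n$ \cite[Lemma 7.1]{DOV}.
\item[(A4)] The oscillation of $\cR_j$ on a given interval of length $\delta\le1$ exceeds $t\sqrt\delta$ with probability at most $C\e^{-ct^2}$, with constants independent of $j$ \cite{Wu}.
\end{itemize}

We record two simple consequences of known results.

\begin{lemma}\label{lem:rigid}
For $k\ge1$ and $t>0$ we have $\PP(|\cA_k(0)+\kappa_k^2|>t)\le Ck^C\e^{-c\kappa_kt}$.
\end{lemma}

\begin{proof}
For $b\ge0$, the number $N(b)$ of points $\cA_j(0)$ above $-b$ is distributed as a sum of independent Bernoulli variables \cite{HKPV}. Its mean is $\frac2{3\pi}b^{3/2}+O(1)$ and its variance is $O(\log(2+b))$ \cite{Sos}. Chernoff's bound gives
\[
\PP\big(|N(b)-\tfrac2{3\pi}b^{3/2}|\ge u\big)\le C(2+b)^C\e^{-u}.
\]
Take $b=\kappa_k^2+t$ for the lower deviation, and $b=(\kappa_k^2-t)_+$ for the upper deviation when $t\le2\kappa_k^2$. For larger $t$, use the Tracy-Widom bound $\PP(\cA_1(0)>t/2)\le C\e^{-ct^{3/2}}$.
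\end{proof}

\begin{lemma}\label{lem:shift}
For $s\in\R$, the pair
\[
\cA^{(s)}_j(t)=\cA_j(t-s)+s^2-2st,\qquad \cS^{(s)}(x,t)=\cS(x,t-s)+s^2-2s(t-x)
\]
has the same law as $(\cA,\cS)$.
\end{lemma}

\begin{proof}
Let $\omega=1-s/T$, and build $(\cA^n,\cS^n)$ from the Brownian motions $\omega^{-1/2}B(\omega\,\cdot)$ instead of $B$. We have $\omega(T+t)=T+\omega t-s$ and
\[
\omega^{-1/2}\big(2\sigma^2+2\sigma(\omega u-s)\big)-2\sigma^2-2\sigma u\longrightarrow s^2-2su
\]
locally uniformly in $u$. Apply this with $u=t$ and with $u=t-x$, and use (A1).
\end{proof}

\section{Interlacing and boundary data: Radon-Nikodym derivative estimates}\label{sec:interlace}

In this section the number of lines is finite. Let $\check\cA^n(u)=\cA^n(-u)$ for $u\in[0,T]$, let $\gamma_j=\cA^n_j(0)$, and let $\beta$ be an independent Brownian motion. For $\lambda\in\R$ define
\[
Q^{n,\lambda}_k=\max_{0\le u\le T}\big(\check\cA^n[(0,k)\to(u,1)]+\beta(u)-2\lambda u\big),\qquad 1\le k\le n,
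\]
and $Q_0^{n,\lambda}=0$. We first place these values in the Gelfand-Tsetlin cone. By convention $\gamma_0=\infty$ and $\gamma_{n+1}=-\infty$.

\begin{lemma}[Interlacing]\label{lem:interlace}
We have $Q^{n,\lambda}_k=\sum_{j\le k}(\gamma'_j-\gamma_j)$ for all $k\le n$, where the conditional law $\nu_\lambda$ of $(\gamma'_1,\ldots,\gamma'_{n+1})$ given $\gamma$ has density proportional to
\begin{equation}\label{eq:density}
\prod_{i<j}(\gamma_i'-\gamma_j')\prod_{j=1}^{n+1}\exp\Big(-\frac{(\gamma'_j)^2}{2\sigma}-(\sigma+\lambda)\gamma'_j\Big)\mathbf 1(\gamma_j<\gamma'_j<\gamma_{j-1}).
\end{equation}
Equivalently, $\nu_\lambda$ is the law of the zeros of
\begin{equation}\label{eq:R}
R(z)=\lambda+\sigma+\frac z\sigma-\frac{N}{\sqrt\sigma}-\sum_{j=1}^n\frac{w_j}{z-\gamma_j},
\end{equation}
where $N$ is standard normal, the $w_j$ are exponential of mean one, and these variables are independent of each other and of $\gamma$.
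\end{lemma}

\begin{proof}
Let $D=WB$ and $B_0(t)=\beta(T)-\beta(T-t)+2(\sigma-\lambda)t$. Set $U_0=B_0$, let $(D'_j,U_j)$ be the Pitman transform of $(U_{j-1},D_j)$ for $j=1,\ldots,n$, and set $D'_{n+1}=U_n$. Sorting the lower $n$ lines and then moving the top line to the bottom is a reduced word, so $D'=W(B_0,B_1,\ldots,B_n)$. By construction,
\[
D'_j-D_j=U_{j-1}-U_j,\qquad U_j(t)=\min_{s\le t}\big(U_{j-1}(s)+D_j(t)-D_j(s)\big).
\]
Summing the first identity and iterating the second, we get
\[
\sum_{j\le k}(D_j'-D_j)(T)=\max_{0\le u\le T}\big(B_0(T)-B_0(T-u)+\overleftarrow D[(0,k)\to(u,1)]\big)=Q^{n,\lambda}_k .
\]
We may therefore take $\gamma'_j=D'_j(T)-2\sigma^2$.

Suppose first that $\lambda=\sigma$, so that $B_0$ has no drift. Let $H'$ be a Hermitian matrix of size $n+1$ with density proportional to $\exp(-\operatorname{tr}H'^2/(2\sigma))$, and let $H$ be a principal minor of size $n$. Then $(D'(T),D(T))$ has the law of the spectra of $(H',H)$. Given the spectrum of $H$, that of $H'$ has density proportional to its Vandermonde determinant times the Gaussian weight, restricted to interlacing configurations; see \cite{Bar,BGH}.

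For general $\lambda$, the Cameron-Martin derivative is proportional to $\e^{(\sigma-\lambda)B_0(T)}$. Since $B_0(T)=\sum_jD'_j(T)-\sum_jD_j(T)$, this gives \eqref{eq:density}. In the matrix model, the same tilt moves the mean of the diagonal entry outside $H$ to $\sigma(\sigma-\lambda)$. Schur's complement formula in an eigenbasis of $H$ then shows that $\det(z+2\sigma^2-H')/\det(z+2\sigma^2-H)$ has the form $\sigma R(z)$.
\end{proof}

Let $M_k(\lambda)=\EE[Q^{n,\lambda}_k\mid\gamma]$, computed from \eqref{eq:density}. The next proposition is the basis of the paper. It holds for both signs of $\theta$, with oriented integrals.

\begin{proposition}[Laplace transform bound]\label{prop:RN}
Given $\gamma$, the increments $Q_j^{n,\lambda}-Q_{j-1}^{n,\lambda}$ are positively associated. Moreover, for $0\le i<k\le n$ and $\theta\in\R$,
\[
\EE\big[\e^{\theta(Q^{n,\lambda}_k-Q_i^{n,\lambda})}\,\big|\,\gamma\big]\le\exp\Big(\int_{\lambda-\theta}^{\lambda}(M_k-M_i)(\ell)\diff\ell\Big).
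\]
\end{proposition}

\begin{proof}
Fix $\gamma$. Let $Y=\sum_{i<j\le k}(\gamma'_j-\gamma_j)$, and let $Y'$ be the sum of the remaining $\gamma'_j$. Let $\pi_t$ be the probability measure with $\diff\pi_t/\diff\nu_\lambda\propto\e^{tY}$, so that $\pi_0=\nu_\lambda$.

The measure $\pi_t$ lives on a product of intervals, and the mixed second derivatives of its log-density are $(\gamma'_j-\gamma'_l)^{-2}>0$. By the continuous FKG inequality \cite{KR}, it is positively associated: increasing functions of $\gamma'$ have non-negative covariance. The case $t=0$ is the first claim.

By \eqref{eq:density},
\[
\frac{\diff\nu_{\lambda-t}}{\diff\pi_t}\propto\e^{tY'} .
\]
This function is increasing for $t\ge0$ and decreasing for $t\le0$. Hence the mean $\pi_t(Y)$ is at most $\nu_{\lambda-t}(Y)=(M_k-M_i)(\lambda-t)$ when $t\ge0$, and at least this when $t\le0$. The second claim now follows from $\log\nu_\lambda(\e^{\theta Y})=\int_0^\theta\pi_t(Y)\diff t$.
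\end{proof}

It remains to compute the means. With $\arg$ taking values in $[0,\pi]$, define
\begin{equation}\label{eq:mu}
\mu_k(\lambda)=\lambda_-^2+\frac2\pi\int_0^{\kappa_k}v\arg(\lambda+\ii v)\diff v=\frac1\pi\Big((\lambda^2+\kappa_k^2)\arg(\lambda+\ii\kappa_k)-\lambda\kappa_k\Big).
\end{equation}
The following proposition is proved in the Appendix.

\begin{proposition}[Conditional means]\label{prop:mean}
For each $k$ and all large $n$, there are a deterministic function $\mu_k^n$ and a $\gamma$-measurable variable $\Xi^n_k\ge0$ such that
\[
\sup_{\lambda\in\R}|M_k(\lambda)-\mu^n_k(\lambda)|\le\varepsilon_k^n\coloneqq|\gamma_k+\kappa_k^2|+\Xi^n_k .
\]
Here $\mu^n_k\to\mu_k$ locally uniformly as $n\to\infty$, and $\|\Xi^n_k\|_{L^p}\le C\sqrt p\,k^{-1/3}\log(2k)$ for all $p\ge1$.
\end{proposition}

We will also use the maximal inequality of Newman and Wright \cite{NW} in the following form.

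\begin{lemma}\label{lem:max}
Let $Z_1,\ldots,Z_m$ be the partial sums of centred, positively associated variables having all exponential moments. For $\theta,b>0$ and either choice of sign,
\[
\PP\big(\max_i(\pm Z_i)\ge b\big)\le\e^{-\theta b}\,\EE\,\e^{\pm\theta Z_m}.
\]
\end{lemma}

\begin{proof}
Negating all the variables preserves association, so we take the plus sign. Let $I_i=\mathbf 1(\max_{l\le i}Z_l\ge b)$. Telescoping and convexity give
\[
\e^{\theta b}I_m\le\e^{\theta Z_m}-\sum_{i<m}I_i(\e^{\theta Z_{i+1}}-\e^{\theta Z_i})\le\e^{\theta Z_m}-\theta\sum_{i<m}I_i\e^{\theta Z_i}(Z_{i+1}-Z_i).
\]
Each term of the last sum has non-negative mean by association.
\end{proof}

\section{Airy LPP with Brownian boundary data}\label{sec:boundary}

We now let $n\to\infty$. For $u\ge0$ and $\lambda\in\R$, write
\[
X_k(u)=\cA[(0,k)\to(u,1)],\qquad Q^\lambda_k=\sup_{u\ge0}\big(X_k(u)+\beta(u)-2\lambda u\big),\qquad\bar Q^\lambda_k=Q^\lambda_k-\mu_k(\lambda).
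\]
A maximiser $u$ is called an \textbf{exit point} of $Q^\lambda_k$.

\subsection{The shape function}
From \eqref{eq:mu} we obtain
\begin{gather}
-\mu_k'(\lambda)=2\lambda_-+\frac2\pi\int_0^{\kappa_k}\frac{v^2\diff v}{\lambda^2+v^2},\qquad
\mu_k''(\lambda)=6k\int_\lambda^\infty\frac{\diff\ell}{(\ell^2+\kappa_k^2)^2},\label{eq:muder}\\
\mu_k(\lambda)+\mu_k(-\lambda)=\lambda^2+\kappa_k^2.\label{eq:sym}
\end{gather}
Thus $\mu_k''$ is positive and decreasing, and $\mu''_k(\lambda)\asymp h^{-3}$ when $\lambda\asymp h^3$. For $x>0$, let $\lambda_k(x)$ be the unique solution of $-\mu'_k(\lambda)=2x$. It is the minimiser in
\[
m_k(x)=\min_{\lambda\in\R}\big(\mu_k(\lambda)+2x\lambda\big).
\]

\begin{lemma}\label{lem:shape}
For $x\asymp1$ and $y\asymp h^3$,
\[
\lambda_k(x)=s_k(x)+O(h),\qquad\lambda_k(y)=-y+O(1),\qquad m_k(x)=2\sqrt{2kx}-\varsigma(2x)^{3/2}h+O(1/h).
\]
\end{lemma}

\begin{proof}
For $\lambda\asymp h^3$, expanding the integrands in $v/\lambda=O(1/h)$ gives
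\[
-\mu'_k(\lambda)=\frac k{\lambda^2}+O(h^{-2}),\qquad\mu_k(\lambda)=\frac k\lambda-\frac{k\kappa_k^2}{5\lambda^3}+O(1/h).
\]
The first expansion gives the claim on $\lambda_k(x)$. It follows that $m_k(x)=\mu_k(s_k(x))+2xs_k(x)+O(h^{-3}h^2)$, and the second expansion gives the claim on $m_k(x)$. Finally, $-\mu'_k(-\lambda)=2\lambda+O(1)$ for $\lambda\asymp h^3$, which gives the claim on $\lambda_k(y)$.
\end{proof}

Increments in the line index will be measured by
\[
\tau_{k,j}(\lambda)=\frac2\pi\Big|\int_{\kappa_k}^{\kappa_j}\frac{v^2\diff v}{\lambda^2+v^2}\Big|,\qquad\tau_{k,j}=\tau_{k,j}(h^3).
\]
The sequence $\tau_{k,j}$ increases to infinity for $j\ge k$, and
\begin{equation}\label{eq:tau}
\begin{gathered}
(\mu_j-\mu_k)'(\lambda)=-\sgn(j-k)\,\tau_{k,j}(\lambda),\\
\tau_{k,j}(\lambda)\asymp\tau_{k,j}\quad\text{if }|\lambda|\asymp h^3,\qquad\qquad\tau_{k,j}\asymp|j-k|/k\quad\text{if }j\le2k .
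\end{gathered}
\end{equation}

\subsection{Passage to the limit}

\begin{proposition}\label{prop:limit}
One can couple $\cA$ with a random variable $\Lambda$ so that $\PP(\Lambda\ge L)\le C\e^{-cL}$ for $L>0$, and $|\cA_j(0)+\kappa_j^2|\le\Lambda j^{-1/4}$ for all $j$. For $\beta$ independent of $(\cA,\Lambda)$, every $Q^\lambda_k$ is almost surely finite and attained, and the following hold.
\begin{itemize}
\item[(i)] For $\theta\in\R$,
\[
\EE\big[\e^{\theta Q^\lambda_k};\,\Lambda<L\big]\le\exp\Big(\int_{\lambda-\theta}^\lambda\mu_k(\ell)\diff\ell+|\theta|Lk^{-1/4}\Big).
\]
\item[(ii)] For $\theta,b>0$ and $l\ge1$, with $j$ ranging over the integers between $k$ and $l$,
\[
\PP\Big(\max_j|\bar Q^\lambda_j-\bar Q_k^\lambda|>b+6L(k\wedge l)^{-1/4},\ \Lambda<L\Big)\le2\exp\Big(-\theta b+\theta^2\sup_{|\ell-\lambda|\le\theta}\tau_{k,l}(\ell)\Big).
\]
\end{itemize}
\end{proposition}

\begin{proof}
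By (A1) and (A2), $\check\cA^n$ converges in law to $\cA$ on $[0,\infty)$. Passing to a subsequence and using Skorokhod's theorem, we may assume that $(\check\cA^n,(\Xi^n_j)_j)\to(\cA,(\Xi_j)_j)$ almost surely, with $\beta$ independent of all these variables. Set
\[
\Lambda=\sup_{j\ge1}j^{1/4}\big(|\cA_j(0)+\kappa_j^2|+\Xi_j\big).
\]
Lemma \ref{lem:rigid}, Proposition \ref{prop:mean} and a union bound over $j$ give the tail bound for $\Lambda$.

The variables $Q^{n,\lambda}_k$ are non-negative and their conditional means are tight in $n$, so they are tight. Hence $Q^\lambda_k\le\liminf_nQ^{n,\lambda}_k<\infty$ almost surely. The function maximised in $Q^{n,\lambda}_k$ is at most $Q^{n,\lambda-1}_k-2u$, and the same holds in the limit. So exit points exist, they are tight in $n$, and $Q^{n,\lambda}_k\to Q^\lambda_k$ in probability. On $\{\Lambda<L\}$ we have $\varepsilon^n_j<Lj^{-1/4}$ for each fixed $j$ and all large $n$. Part (i) now follows from Propositions \ref{prop:RN} and \ref{prop:mean} and Fatou's lemma.

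For (ii), put $\varepsilon=L(k\wedge l)^{-1/4}$. Condition on a value of $\gamma$ for which $\varepsilon^n_j<\varepsilon$ for all $j$ between $k$ and $l$. As $j$ moves from $k$ to $l$, the variables
\[
Z_j=\sgn(l-k)\big(Q^{n,\lambda}_j-Q^{n,\lambda}_k-M_j(\lambda)+M_k(\lambda)\big)
\]
are partial sums of centred, positively associated variables. The same two propositions and \eqref{eq:tau} give
\[
\log\EE[\e^{\pm\theta Z_l}\mid\gamma]\le4\theta\varepsilon+\theta^2\sup_{|\ell-\lambda|\le\theta}\tau_{k,l}(\ell)+o(1).
\]
Apply Lemma \ref{lem:max} at level $b+4\varepsilon$. Replacing $M_j-M_k$ by $\mu_j-\mu_k$ costs at most $2\varepsilon+o(1)$, and letting $n\to\infty$ proves (ii).
\end{proof}

We work on the likely event $\cG=\{\Lambda<k^{1/12}\}$. Considering $j\ge k/2$ and $j<k/2$ separately, we see from \eqref{eq:tau} that
\begin{equation}\label{eq:small}
k^{1/12}(k\wedge j)^{-1/4}\le C(1/h+h\tau_{k,j}),\qquad j\ge1 .
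\end{equation}
The next lemma bounds $j\mapsto\bar Q_j^\lambda$ as one would bound a random walk.

\begin{lemma}\label{lem:walk}
If $|\lambda|\asymp h^3$, it is likely that $|\bar Q^\lambda_j-\bar Q^\lambda_k|\le C(rh\,\tau_{k,j}+r^2/h)$ for all $j\ge1$.
\end{lemma}

\begin{proof}
For an integer $m\ge1$, the set $I_m=\{j\ge1:\tau_{k,j}\le mrh^{-2}\}$ is a finite interval containing $k$. Apply Proposition \ref{prop:limit}(ii) with $l$ equal to either endpoint of $I_m$, and with $L=k^{1/12}$, $\theta=rh$ and $b=C'mr^2/h$. By \eqref{eq:tau}, the exponent is at most $-mr^3$ when $C'$ is large. Together with \eqref{eq:small}, this gives
\[
\PP\Big(\max_{j\in I_m}|\bar Q^\lambda_j-\bar Q^\lambda_k|>Cmr^2/h,\ \cG\Big)\le4\e^{-mr^3}.
\]
Sum over $m$, and note that each $j$ lies in some $I_m$ with $m\le1+h^2\tau_{k,j}/r$.
\end{proof}

\subsection{Boundary data with two slopes}
Fix $x>0$ and put $\psi(\ell)=\mu_k(\ell)+2x\ell$. Let $G_-(\alpha)$ and $G_+(\alpha)$ be the maxima of
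\[
u\longmapsto X_k(u)+\beta(u)-\beta(x)-2\alpha(u-x)
\]
over $[0,x]$ and $[x,\infty)$ respectively. Then $G_-$ is non-decreasing and $G_+$ is non-increasing. Set
\[
G(\alpha,\alpha')=G_+(\alpha)\vee G_-(\alpha'),
\]
and note that $G(\alpha,\alpha')\ge X_k(x)$.

\begin{lemma}\label{lem:twoslope}
For all $\alpha,\alpha'\in\R$,
\[
\EE\big[\e^{(\alpha-\alpha')G(\alpha,\alpha')};\,\cG\big]\le\exp\Big(\int_{\alpha'}^\alpha\psi(\ell)\diff\ell+\frac{|\alpha-\alpha'|}h\Big).
\]
\end{lemma}

\begin{proof}
Let $\theta=\alpha-\alpha'$ and $b(u)=\beta(u)-2\alpha'(u\wedge x)-2\alpha(u-x)_+$. Then
\[
G(\alpha,\alpha')=\max_{u\ge0}(X_k+b)(u)-b(x),\qquad
\e^{-\theta b(x)}=\e^{(\alpha^2-\alpha'^2)x}\cdot\e^{-\theta\beta(x)-\theta^2x}.
\]
The last factor is a Cameron-Martin derivative. Under the tilted measure, $b$ is a Brownian motion with constant drift $-2\alpha$, independent of $(\cA,\Lambda)$, whose law is unchanged. The expectation in the statement therefore equals $\e^{(\alpha^2-\alpha'^2)x}\,\EE[\e^{\theta Q^\alpha_k};\cG]$. Now use Proposition \ref{prop:limit}(i).
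\end{proof}

\begin{lemma}[Exit points]\label{lem:exit}
Let $x\ge1/K$ and $\lambda^\pm=\lambda_k(x)\pm rh$. It is likely that
\[
G_+(\lambda^+)<G_-(\lambda^+)\qquad\text{and}\qquad G_-(\lambda^-)<G_+(\lambda^-).
\]
Equivalently, all exit points of $Q_k^{\lambda^+}$ are smaller than $x$, and all exit points of $Q^{\lambda^-}_k$ are larger than $x$.
\end{lemma}

\begin{proof}
Put $\delta=rh/2$ and $\ell_i=\lambda_k(x)+i\delta$. Since $\lambda_k(x)\le\lambda_k(1/K)\le Ch^3$, we have $\psi''\ge ch^{-3}$ on $[\ell_{-2},\ell_2]$. Also $\psi'(\ell_0)=0$.

On the event $\mathcal E=\{G_+(\ell_2)\ge G_-(\ell_2)\}$, monotonicity gives $G(\ell_1,\ell_0)=G_+(\ell_1)=G(\ell_1,\ell_2)$. By Cauchy-Schwarz and Lemma \ref{lem:twoslope},
\begin{align*}
\PP(\mathcal E\cap\cG)^2&\le\EE\big[\e^{\delta G(\ell_1,\ell_0)};\cG\big]\,\EE\big[\e^{-\delta G(\ell_1,\ell_2)};\cG\big]\\
&\le\exp\Big(\int_{\ell_0}^{\ell_1}\psi-\int_{\ell_1}^{\ell_2}\psi+r\Big)\le\e^{-cr^3+r}.
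\end{align*}
On the event $\{G_-(\ell_{-2})\ge G_+(\ell_{-2})\}$ we have $G(\ell_0,\ell_{-1})=G(\ell_{-2},\ell_{-1})$. The same argument now gives the exponent $\int_{\ell_{-1}}^{\ell_0}\psi-\int_{\ell_{-2}}^{\ell_{-1}}\psi+r\le-cr^3+r$.
\end{proof}

\section{The Airy sheet as inhomogeneous Airy LPP}\label{sec:depth}

We now express $\cS(x,\cdot)$ as LPP across $\cA$ with initial data at time zero, and find the line at which the maximum is attained. The initial data are themselves Airy passage values. This representation is a limit of \eqref{eq:reverse}, and we claim no novelty for it; compare \cite{SV,DS}.

\begin{proposition}\label{prop:decomp}
One can couple $(\cA,\cS)$ with a copy $\tilde\cA$ of $\cA|_{[0,\infty)}$ so that the following holds. Let $\tilde X_j(x)=\tilde\cA[(0,j)\to(x,1)]$ and
\[
\Phi_j(x,y)=\tilde X_j(x)+\cA_j(0)+X_j(y).
\]
Almost surely, $\Phi_j(x,y)\le\cS(x,y)$ for all $j\ge1$ and $x,y>0$. For fixed $x,y>0$, almost surely equality holds for some $j$.
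\end{proposition}

\begin{proof}
The ensemble $\tilde\cA^n(u)=WB^*(T-u)-2\sigma^2+2\sigma u$ has the law of $\check\cA^n$. Use \eqref{eq:isometry}, split paths in $WB$ according to their line at time $T$, and apply \eqref{eq:reverse}. For $0<x<T$ and $y>0$ this gives
\[
\cS^n(x,y)=\max_{j\le n}\big(\tilde\cA^n[(0,j)\to(x,1)]+\cA^n_j(0)+\cA^n[(0,j)\to(y,1)]\big).
\]
Take a subsequential limit in law of $(\cA^n,\cS^n,\tilde\cA^n)$. The inequality passes to the limit. So does the equality, because a maximising index is tight by (A3).
\end{proof}

After enlarging the probability space, we may equip each of $\cA$ and $\tilde\cA$ with the objects of Section \ref{sec:boundary}. Those of $\tilde\cA$ carry a tilde. We only take intersections of likely events, so no independence between the two families is needed.

\begin{lemma}\label{lem:Phi}
Let $x\in[1/K,K]$, and suppose that $\Delta=s_k(x)-y$ satisfies $|\Delta|\le h^2$. There is a constant $C_1$ for which it is likely that, at the point $(x,y)$,
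\begin{align}
\Phi_j-\Phi_k&\le C_1(|\Delta|+rh)\,\tau_{k,j}+C_1r^2/h&&\text{for all }j\ge1,\label{eq:Phi1}\\
\Phi_j-\Phi_k&\le-rh\,\tau_{k,j}+C_1r^2/h&&\text{for all }j\ge1\text{ with }\sgn(j-k)\Delta\ge C_1rh.\label{eq:Phi2}
\end{align}
\end{lemma}

\begin{proof}
Fix $\epsilon\in\{-1,1\}$ and consider the indices $j$ with $\sgn(j-k)=\epsilon$. Put
\[
\lambda=\lambda_k(y)-\epsilon rh,\qquad\tilde\lambda=\lambda_k(x)-\epsilon rh.
\]
By Lemma \ref{lem:shape}, $-\lambda\asymp\tilde\lambda\asymp h^3$ and $\lambda+\tilde\lambda=\Delta+O(rh)$.

By Lemma \ref{lem:exit}, it is likely that an exit point $u$ of $Q^\lambda_k$ satisfies $\epsilon(u-y)>0$. Then \eqref{eq:quad} gives
\[
X_j(y)-X_k(y)\le X_j(u)-X_k(u)\le Q^\lambda_j-Q^\lambda_k
\]
for all these $j$. In the same way, it is likely that $\tilde X_j(x)-\tilde X_k(x)\le\tilde Q^{\tilde\lambda}_j-\tilde Q^{\tilde\lambda}_k$ for all these $j$. Apply Lemma \ref{lem:walk} to both right-hand sides, and use \eqref{eq:small} to bound $\cA_j(0)+\kappa_j^2$ on $\cG$. It is then likely that for all these $j$,
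\[
\Phi_j-\Phi_k\le(\mu_j-\mu_k)(\tilde\lambda)+(\mu_j-\mu_k)(\lambda)-(\kappa_j^2-\kappa_k^2)+C(rh\,\tau_{k,j}+r^2/h).
\]
By \eqref{eq:sym} and \eqref{eq:tau}, the first three terms add up to
\[
(\mu_j-\mu_k)(\tilde\lambda)-(\mu_j-\mu_k)(-\lambda)=-\epsilon(\lambda+\tilde\lambda)\,\tau_{k,j}(\ell)
\]
for some $\ell$ between $-\lambda$ and $\tilde\lambda$. Since $\tau_{k,j}(\ell)\asymp\tau_{k,j}$, both bounds follow for large $C_1$.
\end{proof}

\begin{proposition}[Depth]\label{prop:depth}
Let $x\in[1/K,K]$, $|y-s_k(x)|\le K$ and $r\le k^{1/36}$. There is a constant $C_2$ for which it is likely that every maximiser $J$ of $j\mapsto\Phi_j(x,y)$ satisfies $|J-k|\le C_2rh^4$, and that
\[
0\le\cS(x,y)-\Phi_k(x,y)\le C_2r^2/h .
\]
\end{proposition}

\begin{proof}
Let $k_\pm=k\pm\lceil C'rh^4\rceil$. If $C'$ is large enough, then
\[
2C_1rh\le\pm(s_{k_\pm}(x)-y)\le Crh.
\]
We may therefore apply Lemma \ref{lem:Phi} with $k_+$, with $k_-$ and with $k$, and we work on the three resulting events.

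Suppose that a maximiser satisfies $J>k_+$. Since $\Phi_J\ge\Phi_{k_+}$, the bound \eqref{eq:Phi2} forces $\tau_{k_+,J}\le Crh^{-2}$. By \eqref{eq:tau} and the monotonicity of $\tau_{k_+,j}$ for $j\ge k_+$, this gives $J-k_+\le Crh^4$. Similarly, a maximiser $J<k_-$ satisfies $k_--J\le Crh^4$. In all cases $|J-k|\le Crh^4$, and so $\tau_{k,J}\le Crh^{-2}$. Now \eqref{eq:Phi1} gives $\cS(x,y)-\Phi_k=\Phi_J-\Phi_k\le Cr^2/h$.
\end{proof}

\begin{remark}
Taking $k=\lfloor2xy^2\rfloor$ shows that $J=2xy^2+O(y^{4/3})$ in probability, as $y\to\infty$ with $x>0$ fixed.
\end{remark}

\section{Airy LPP: concentration and almost sure convergence}\label{sec:main}

We can now prove the two theorems of the introduction. Throughout this section $x\in[1/K,K]$ and $1\le r\le k^{1/36}$.

\begin{proof}[Proof of Theorem \ref{thm:conc}]
We show that it is likely that
\begin{equation}\label{eq:conc}
|X_k(x)-m_k(x)|\le Cr^2/h .
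\end{equation}

\emph{Upper bound.} Let $\lambda=\lambda_k(x)$. Then $\int_\lambda^{\lambda+rh}\psi\le rh\,m_k(x)+C_0r^3$ for a constant $C_0$. Since $X_k(x)\le G(\lambda+rh,\lambda)$, Lemma \ref{lem:twoslope} and Markov's inequality give
\[
\PP\big(X_k(x)>m_k(x)+(C_0+2)r^2/h,\ \cG\big)\le\e^{-r^3}.
\]

\emph{Lower bound.} It suffices to treat $\tilde X_k(x)$, which has the same law. We first find a nearby point where $\tilde X_k$ is large. Let $\lambda=\lambda_k(x)-2rh$, and define $x'$ by $\lambda_k(x')=\lambda-rh$. By \eqref{eq:muder}, $0<x'-x\le Crh^{-2}$. Lemma \ref{lem:exit} at $x$ shows that it is likely that
\[
\tilde G_-(\lambda)\le\tilde G_-(\lambda+rh)<\tilde G_+(\lambda+rh)\le\tilde G_+(\lambda).
\]
The same lemma at $x'$ shows that it is likely that all exit points of $\tilde Q^\lambda_k$ are smaller than $x'$. On these events $\tilde G(\lambda,\lambda+rh)=\tilde G_+(\lambda)$, and this maximum is attained at some $u\in(x,x')$.

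Since $\psi\ge m_k(x)$, Lemma \ref{lem:twoslope} also gives
\[
\PP\big(\tilde G(\lambda,\lambda+rh)<m_k(x)-2r^2/h,\ \tilde\cG\big)\le\e^{-r^3}.
\]
It is therefore likely that for some $u\in(x,x')$,
\begin{equation}\label{eq:low1}
m_k(x)-2r^2/h\le\tilde X_k(u)+\tilde\beta(u)-\tilde\beta(x)-2\lambda(u-x).
\end{equation}

To move from $u$ back to $x$ we use the Airy sheet. Let $k'=k+\lceil2C_2rh^4\rceil$ and $y=s_{k'}(x)$, so that $y-\lambda=O(rh)$. By Proposition \ref{prop:depth} with $k'$, it is likely that $\cS(x,y)=\Phi_J(x,y)$ for some $J\ge k$. Let $\cR(u)=\cS(u,y)+(u-y)^2$. By \eqref{eq:quad} and Proposition \ref{prop:decomp},
\begin{equation}\label{eq:low2}
\begin{split}
\tilde X_k(u)-\tilde X_k(x)&\le\tilde X_J(u)-\tilde X_J(x)\\
&\le\cS(u,y)-\cS(x,y)\le\cR(u)-\cR(x)+2y(u-x).
\end{split}
\end{equation}
By (A2), (A4) and the Gaussian tail bound, it is likely that $\cR$ and $\tilde\beta$ oscillate by at most $r^{3/2}\sqrt{x'-x}\le Cr^2/h$ on $[x,x']$. Also $|y-\lambda|(u-x)\le Cr^2/h$. Combining \eqref{eq:low1} and \eqref{eq:low2} gives $\tilde X_k(x)\ge m_k(x)-Cr^2/h$. This proves \eqref{eq:conc}.

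The tail bound follows from \eqref{eq:conc} and Lemma \ref{lem:shape} on taking $r=(c\sqrt t)\wedge k^{1/36}$. Bounded values of $t$ or $k$ are covered by enlarging $C$. Finally,
\[
\cA_1(x)-\cA_1(0)\le X_k(x)\le\cA_1(x)-\cA_k(0),
\]
so $\|X_k(x)\|_{L^{2p}}=O_p(k^{2/3})$. The $L^p$ bound follows by integrating the tail bound up to $t=k^{1/18}$ and using Cauchy-Schwarz on the remaining event.
\end{proof}

Denote the error in Theorem \ref{thm:main} by
\[
E_k(x,y)=\cA[(-s_k(x),k)\to(y,1)]-a(x,k)-\cS(x,y).
\]
We first estimate it at a single point.

\begin{proposition}\label{prop:point}
For $x\in[1/K,K]$ and $|y|\le K$, we have $\PP(|E_k(x,y)|>Cr^2/h)\le C\e^{-cr^3}$.
\end{proposition}

\begin{proof}
Let $s=s_k(x)$ and $t=s+y$. We have $X_k(t)=\Phi_k(x,t)-\cA_k(0)-\tilde X_k(x)$. The three terms are controlled by Proposition \ref{prop:depth}, the event $\cG$ and \eqref{eq:conc} respectively. So it is likely that
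\[
\big|\cA[(0,k)\to(t,1)]-\cS(x,t)-\kappa_k^2+m_k(x)\big|\le Cr^2/h .
\]
This event involves only $(\cA,\cS)$. By Lemma \ref{lem:shift}, it is also likely for $(\cA^{(s)},\cS^{(s)})$. For that pair,
\begin{align*}
\cA^{(s)}[(0,k)\to(t,1)]&=\cA[(-s,k)\to(y,1)]-2st,\\
\cS^{(s)}(x,t)&=\cS(x,y)+s^2+2sx-2st .
\end{align*}
It remains to note that $s^2+2sx+\kappa_k^2-m_k(x)=a(x,k)+O(1/h)$ by Lemma \ref{lem:shape}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $K$ so that $\mathcal K$ lies in the interior of $[1/K,K]\times[-K,K]$. Cover $\mathcal K$ by $O(k^{20})$ squares of side $k^{-10}$ inside this rectangle. Apply Proposition \ref{prop:point} at their corners, with $r^3$ a large multiple of $\log k$. By the Borel-Cantelli lemma, almost surely for all large $k$ we have $|E_k|\le Ck^{-1/6}\log^{2/3}k$ at every corner.

The lines of $\cA$ are ordered, so by \eqref{eq:gaps} the function
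\[
\Theta_k(x,y)=\cA[(-s_k(x),k)\to(y,1)]+\cA_k(-s_k(x))-\cA_1(y)
\]
is non-increasing in $x$ and non-decreasing in $y$. Moreover,
\[
\Theta_k(x,y)-E_k(x,y)=\cA_k(-s_k(x))-\cA_1(y)+a(x,k)+\cS(x,y).
\]
Almost surely, for all large $k$, each term on the right oscillates by at most $1/k$ on every square. For $\cA_1$ and $\cS$ this is H\"older continuity, and for $a$ it follows from $\partial_xa=O(k)$. For $\cA_k$, the argument $-s_k(x)$ ranges over an interval of length at most $k^{-9}$ within distance $C\sqrt k$ of the origin. The claim then follows from (A4) with $t=k$, a union bound and the Borel-Cantelli lemma.

Hence on each square, $E_k$ lies between its values at two opposite corners, up to an error $O(1/k)$. This completes the proof.
\end{proof}

\section{Applications and future directions}\label{sec:future}

Because the convergence is locally uniform, the starting points need not lie exactly on a parabola. They may even be chosen depending on $\cA$.

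\begin{corollary}
Almost surely, for all $x>0$, all $y\in\R$ and all positive sequences with $k/(2t_k^2)\to x$,
\[
\cA[(-t_k,k)\to(y,1)]-\Big(t_k^2+\kappa_k^2-\frac k{t_k}+\frac{k\kappa_k^2}{5t_k^3}\Big)\longrightarrow\cS(x,y).
\]
\end{corollary}

\begin{proof}
With $x_k=k/(2t_k^2)$, the bracket equals $a(x_k,k)$. Apply Theorem \ref{thm:main} and the continuity of $\cS$.
\end{proof}

We also obtain the difference profile of the Airy sheet as a renormalised sum of gaps.

\begin{corollary}
For each $x>0$, almost surely for all $y\in\R$,
\[
\cS(x,y)-\cS(0,y)=\lim_{k\to\infty}\Big(\sqrt{2kx}-\varsigma(2x)^{3/2}k^{1/6}-\min\sum_{j=1}^{k-1}(\cA_j-\cA_{j+1})(t_j)\Big),
\]
where the minimum is over $-s_k(x)\le t_{k-1}\le\cdots\le t_1\le y$.
\end{corollary}

\begin{proof}
By stationarity, Lemma \ref{lem:rigid} and the Borel-Cantelli lemma, $\cA_k(-s_k(x))+s_k(x)^2+\kappa_k^2\to0$ almost surely. Combine this with \eqref{eq:gaps} and Theorem \ref{thm:main}.
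\end{proof}

Our error estimates are upper bounds, and we have not shown that the rate in Theorem \ref{thm:main} is optimal. It would be natural to look for a version of that theorem for several disjoint paths. Several Brownian boundary lines would lead to several rows of the Gelfand-Tsetlin array, where one would need a substitute for the association argument of Proposition \ref{prop:RN}.

\section{Appendix}\label{sec:app}

Here we prove Proposition \ref{prop:mean}, in the notation of Section \ref{sec:interlace}. Write $z=E+\ii\eta$ with $\eta>0$. Using principal square roots, set
\[
g(z)=\sum_{j=1}^n\frac1{z-\gamma_j},\qquad g_\pm(z)=\frac{z+2\sigma^2\pm\sqrt z\sqrt{z+4\sigma^2}}{2\sigma}.
\]
If $-2\sigma^2\le E\le0$, then $z(z+4\sigma^2)$ has negative real part and $|z+4\sigma^2|\ge2\sigma^2$. Therefore
\begin{equation}\label{eq:img}
\im g_+\ge\frac{|g_+-g_-|}{2\sqrt2}\ge\frac{\sqrt{|z|}}2 .
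\end{equation}

\subsection{A local law}
The next lemma is a Gaussian case of the local law of Bourgade, Mody and Pain \cite{BMP}. We need it for all $\eta>0$, so we include a proof, which like theirs uses the loop equation.

\begin{lemma}\label{lem:local}
For $-2\sigma^2\le E\le0$, $\eta>0$ and $p\ge1$, we have $\|g(z)-g_-(z)\|_{L^p}\le C\sqrt p/\eta$.
\end{lemma}

\begin{proof}
The density of $\gamma$ is proportional to $\prod_{i<j}(\gamma_i-\gamma_j)^2\exp(-\sum_j(\gamma_j+2\sigma^2)^2/(2\sigma))$. Put
\[
\Pi=g^2-\frac{z+2\sigma^2}\sigma\,g+\frac n\sigma=(g-g_-)(g-g_+).
\]
Let $q\ge1$ be an integer and $\Psi=\Pi^{q-1}\overline\Pi{}^{\,q}$. Integration by parts gives
\[
\EE[\Pi\Psi]=-\EE\sum_j\frac{\partial_{\gamma_j}\Psi}{z-\gamma_j}.
\]
Write $d_\pm=|g-g_\pm|$ and $d=|g_+-g_-|$. Since $\im g<0<\im g_+$, we have $|\im g|\le d_+$. By \eqref{eq:img} we also have $d\le3d_+$, and so $d_-\le4d_+$. Next,
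\[
|\partial_{\gamma_j}\Psi|\le2q\,|\Pi|^{2q-2}\,\frac{d_-+d_+}{|z-\gamma_j|^{2}},\qquad\sum_j|z-\gamma_j|^{-3}\le\frac{|\im g|}{\eta^2}.
\]
These bounds give $\EE[d_-^{2q}d_+^{2q}]\le10q\eta^{-2}\,\EE[d_-^{2q-2}d_+^{2q}]$. By H\"older's inequality,
\[
\EE[d_-^{2q}d_+^{2q}]\le(10q\eta^{-2})^q\,\EE[d_+^{2q}].
\]
Now $d_+\le d_-+d\le7d_+$, and two increasing functions of $d_-$ are positively correlated. Hence
\[
\EE[d_-^{2q}]\,\EE[(d_-+d)^{2q}]\le\EE[d_-^{2q}(d_-+d)^{2q}]\le(490q\eta^{-2})^q\,\EE[(d_-+d)^{2q}].
\]
Dividing by the last expectation proves the lemma.
\end{proof}

\subsection{Integral estimates}

\begin{lemma}\label{lem:log}
Let $Z$ be a complex random variable with mean $1$ whose real part has a log-concave law. Then $\big|\EE\log|Z|\big|\le C\,\EE|Z-1|^2$.
\end{lemma}

\begin{proof}
Jensen's inequality gives $\EE\log|Z|\le\frac12\log\EE|Z|^2\le\frac12\EE|Z-1|^2$. For the lower bound, let $Y=\re Z$ have variance $v^2$, where we may assume $v>0$. The density of $Y$ is at most $Cv^{-1}\e^{-c|y-1|/v}$, a standard consequence of log-concavity and \cite[Lemma 5.5]{LV}. On $[-\frac12,\frac12]$ this is at most $Cv^2$. Taking expectations in
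\[
\log|y|\ge(y-1)-C(y-1)^2+\mathbf 1(|y|\le\tfrac12)\log|y|
\]
gives $\EE\log|Z|\ge\EE\log|Y|\ge-Cv^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mean}]
Let $\kappa=\kappa_k$ and $E=-\kappa^2$, and take $n\ge k$ so large that $\kappa^2\le2\sigma^2$. With $R$ as in \eqref{eq:R}, set
\[
R_1=\EE[R\mid\gamma]=\lambda+\sigma+\frac z\sigma-g,\qquad R_0=\lambda+\sigma+\frac z\sigma-g_-=\lambda-\sigma+g_+ .
\]
All three functions map the upper half-plane into itself.

\emph{Step 1: reduction to an integral.} On $(\gamma_k,\infty)$, the function $R$ is negative exactly on the intervals $(\gamma_j,\gamma'_j)$ with $j\le k$. Hence
\[
\Big|\sum_{j\le k}(\gamma'_j-\gamma_j)-\frac1\pi\int_E^\infty\arg R(y+\ii0)\diff y\Big|\le|\gamma_k-E| .
\]
Accordingly, define
\[
\mu^n_k(\lambda)=\frac1\pi\int_E^\infty\arg R_0(y+\ii0)\diff y.
\]
As $n\to\infty$ we have $R_0(z)\to\lambda+\sqrt z$, also on the real axis, and $R_0(y)\ge\lambda+\sqrt y$ for $y>0$. Dominated convergence gives $\mu_k^n\to\mu_k$ pointwise. The convergence is locally uniform because each $\mu^n_k$ is monotone and $\mu_k$ is continuous.

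For $F\in\{R,R_0\}$ we have $\sigma F(z)=z-b_F+O(1/z)$ at infinity, where $b_F$ is real and $\EE[b_R\mid\gamma]=b_{R_0}$. Apply Cauchy's theorem to $\log(\sigma F(z))-\log(z-E)$ in the quadrant $\{\re z>E,\ \im z>0\}$. The boundary singularities are logarithmic, and the arc at infinity contributes $\ii\frac\pi2(E-b_F)$. Taking imaginary parts,
\[
\frac1\pi\int_E^\infty\arg F(y+\ii0)\diff y=\frac{b_F-E}2+\frac1\pi\int_0^\infty\log\frac{\sigma|F(E+\ii\eta)|}\eta\diff\eta .
\]
For $F=R$, the last integrand is a signed sum of the functions $\frac12\log(1+(y-E)^2/\eta^2)$ over the zeros and poles $y$ of $R$. These have integrals $\frac\pi2|y-E|$, so Fubini's theorem applies. We conclude that
\begin{equation}\label{eq:reduce}
|M_k(\lambda)-\mu^n_k(\lambda)|\le|\gamma_k+\kappa^2|+\frac1\pi\int_0^\infty|\mathcal D(\eta)|\diff\eta,\qquad
\mathcal D(\eta)=\EE\Big[\log\Big|\frac{R}{R_0}(E+\ii\eta)\Big|\ \Big|\ \gamma\Big].
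\end{equation}

\emph{Step 2: good values of $\eta$.} Define
\[
\chi(\eta)=\frac{|g-g_-|+1/\eta}{\sqrt{|z|}},\qquad
\mathcal B=\Big\{\eta>0:\ \eta<1/\kappa\ \text{ or }\ |g-g_-|>\sqrt{|z|}/4\Big\}.
\]
Neither depends on $\lambda$, and $\mathcal B$ is open and bounded. Let $\eta\notin\mathcal B$. By \eqref{eq:img}, we have $|R_0|\ge\sqrt{|z|}/2$ and $|R_1-R_0|=|g-g_-|\le|R_0|/2$. Hence $\big|\log|R_1/R_0|\big|\le4\chi(\eta)$.

Given $\gamma$, the real part of $R/R_1$ is an affine function of $(N,w_1,\ldots,w_n)$, so it has a log-concave law. Moreover,
\[
\EE\big[|R/R_1-1|^2\,\big|\,\gamma\big]=\frac{1/\sigma+\sum_j|z-\gamma_j|^{-2}}{|R_1|^2}=\frac{\im R_1}{\eta|R_1|^2}\le\frac4{\eta\sqrt{|z|}} .
\]
Lemma \ref{lem:log} now gives $|\mathcal D(\eta)|\le C\chi(\eta)$. Since $\sqrt{|z|}\ge\kappa$, we also have $\chi(\eta)\le2$ for $\eta\notin\mathcal B$.

\emph{Step 3: bad values of $\eta$.} The Schwarz-Pick lemma gives $|F'|\le\im F/\eta$ for $F\in\{R,R_0\}$. Thus $|\mathcal D(\eta)-\mathcal D(\eta')|\le2|\log(\eta/\eta')|$. On a component $(\eta_1,\eta_2)$ of $\mathcal B$, Step 2 applied at $\eta_2$ then yields $|\mathcal D(\eta)|\le C+2\log(\eta_2/\eta)$. The integral of this bound over the component is at most $C(\eta_2-\eta_1)$.

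The Lebesgue measure of $\mathcal B$ is at most $1/\kappa+4\int_{1/\kappa}^\infty\chi$. The integral term in \eqref{eq:reduce} is therefore bounded, for every $\lambda$, by
\[
\Xi^n_k\coloneqq C\Big(\frac1\kappa+\int_{1/\kappa}^\infty\chi(\eta)\diff\eta\Big).
\]
Finally, Lemma \ref{lem:local} and Minkowski's inequality give
\[
\|\Xi^n_k\|_{L^p}\le\frac C\kappa+C\sqrt p\int_{1/\kappa}^\infty\frac{\diff\eta}{\eta\,(\kappa\vee\sqrt\eta)}\le C\sqrt p\ \frac{\log(2\kappa)}\kappa .\qedhere
\]
\end{proof}

\end{document}
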